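# The negative Hopfield model has ground state energy below 0.3215 and a computational gap for stable algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the negative Hopfield (−Hop) model: minimize $\|Gx\|_2/\sqrt n$ over $x\in\{\pm1/\sqrt n\}^n$, where $G$ is an $\alpha n\times n$ Gaussian matrix. For $\alpha=1$, Stojnic [1] reported $\approx0.3281$ as the limiting optimum, reached $\approx0.333$ with the CLuP algorithm, and concluded that the problem is typically easy. We prove that the optimum is asymptotically below $0.3215$. We also prove that stable algorithms, including polynomials of degree $o(n)$, reach $0.3235$ only with vanishing probability. Such a gap exists for every $\alpha\in(0,1]$. Finally, we bound the control problem that Huang, Sellke and Sun associate with Lipschitz algorithms. At $\alpha=1$ its value lies between $0.327$ and $0.3334$ for −Hop and exceeds $1.7782$ for the positive (+Hop) model.

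**Index Terms:** Hopfield models; computational gap; overlap gap property; quiet planting.

## 1 Introduction

Let $\mathbb B^n=\{\pm1/\sqrt n\}^n$ and consider

$$\max_{x\in\mathbb B^n}x^TAx .$$

Worst case hardness leaves open how difficult this problem is for random $A$. With $G$ Gaussian, the choices $A=\pm G^TG$ give the ±Hop models. Simulations and fully lifted random duality theory (fl RDT) computations in [1] suggested that both models can be optimized efficiently within a factor arbitrarily close to one.

We show that −Hop behaves differently. Its ground state lies well below the value computed in [1], and a large class of algorithms stays a constant factor away from it.

## 2 ±Hop models: setup, prior work, and contributions

Throughout, $G\in\mathbb R^{m\times n}$ has independent standard normal entries and $m/n\to\alpha$. The −Hop ground state energy is

$$\xi(G)=\min_{x\in\mathbb B^n}\frac{\|Gx\|_2}{\sqrt n}.$$

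In the notation of [1], $\lim\mathbb E\xi=-f^-_{sq}(\infty)$. The function $\xi$ is $n^{-1/2}$-Lipschitz in the Frobenius norm, so

$$\mathbb P(|\xi-\mathbb E\xi|\ge t)\le2e^{-nt^2/2}.\tag{1}$$

We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $Z$ for a standard normal variable, and $h$ for the binary entropy in nats. We set

$$J(v)=\tfrac12(v-1-\log v)=\mathrm{KL}\big(N(0,v)\,\|\,N(0,1)\big).$$

The decimals in the proofs are values of closed-form expressions. They can be checked with standard tables.

### 2.1 Prior work

***Theoretical aspects:*** At $\alpha=1$, Stojnic [2] proved a lower bound of $\approx0.3202$ on the limiting −Hop ground state energy. Higher fl RDT levels give $0.3272,\ 0.3279,\dots,0.32807$, which [1, 3] present as approximations of that energy. Nokura's replica analysis [4] predicts a discontinuous glass transition at small $\alpha$. Variational formulas are now available for the +Hop free energy [5, 6] and for Ising models with orthogonally invariant couplings [7]. We do not use them.

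***Algorithmic aspects:*** Stojnic's later papers [8, 9, 10] heuristically reinterpret fl RDT solutions with an increasing $\mathbf c$ sequence as algorithmic thresholds. They predict computational gaps, including for negative Hopfield models. Huang, Sellke and Sun [11] characterize Lipschitz algorithms for perceptron models by a stochastic control problem. That characterization does not compare algorithms with the true optimum. Gaps for the symmetric binary perceptron, the $\ell_\infty$ analogue of −Hop, are proved in [12]. We know of no earlier proof of a gap for −Hop at $\alpha=1$.

### 2.2 Our contributions

An algorithm is a measurable map $\mathcal A(G,\omega)\in\mathbb B^n$, where $\omega$ is an independent seed. Let $G^\varepsilon=(1-\varepsilon)G+\sqrt{2\varepsilon-\varepsilon^2}\,G'$, where $G'$ is an independent copy of $G$. We call $\mathcal A$ **stable** if there are $\varepsilon_n\in(0,1)$ with

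$$n\varepsilon_n\to\infty,\qquad \mathbb E\|\mathcal A(G,\omega)-\mathcal A(G^{\varepsilon_n},\omega)\|_2^2\to0 .$$

Section 4.2 shows that this class includes rounded polynomials of degree $o(n)$. It also includes Lipschitz first order methods, such as a regularized CLuP, run for $c\log n$ steps.

Put $v_0=0.1042$ and $v_1=0.3235^2$. For $\alpha\in(0,1]$ and $j\in\{0,1\}$, define $v_j(\alpha)\in(0,v_j]$ and $\xi_j(\alpha)$ by

$$\alpha J(v_j(\alpha))=J(v_j),\qquad \xi_j(\alpha)=\sqrt{\alpha v_j(\alpha)} .$$

**Theorem 1.** *Let $\alpha\in(0,1]$.*

1. *$\limsup\mathbb E\xi\le\xi_0(\alpha)$. For $\alpha=1$, moreover, $\limsup\mathbb E\xi<0.3215$.*
2. *Every stable algorithm satisfies*
$$\mathbb P\big(\|G\mathcal A(G,\omega)\|_2/\sqrt n\le\xi_1(\alpha)\big)\to0 .$$
*For $\alpha=1$ this level is $0.3235$.*
3. *$\xi_1(\alpha)/\xi_0(\alpha)\ge e^{0.0019/\alpha}>1$.*

Part 3 follows from $J(v_0)-J(v_1)>0.68282-0.68089$ and $|dJ/d\log v|\le\frac12$ on $(0,1)$. Parts 1 and 2 are proved in Sections 3 and 4. Section 5 treats the Lipschitz thresholds.

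| $\alpha=1$ | Reported in [1] | This paper |
|---|---|---|
| −Hop ground state | $\approx0.3281$ | $<0.3215$ |
| −Hop, stable algorithms | no gap | fail at $0.3235$ |
| −Hop, Lipschitz algorithms | $0.3330$ (CLuP simulation) | threshold in $(0.327,\,0.3334)$ |
| +Hop, Lipschitz algorithms | $1.7735$ (CLuP simulation) | threshold $>1.7782$ |

The algorithmic meaning of the last two rows relies on [11]. Theorem 1 does not.

## 3 Connecting −Hop and a planted model

We plant a low energy configuration and show that the planting changes the law of $G$ only slightly. This is the quiet planting method [13]. The planted law is the negatively spiked Wishart model [14, 15].

Fix $v\in(0,1)$ and set $b=1-v$. Draw $x$ uniformly from $\mathbb B^n$, and then draw $m$ independent rows from $N(0,I-bxx^T)$. Let $P_m$ be the law of the resulting matrix and $Q_m$ the standard Gaussian law. Put $D_m=\mathrm{KL}(P_m\|Q_m)$. Define

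$$i(r)=\log2-\mathbb E\log\big(1+e^{-2r-2\sqrt rZ}\big),\qquad C(q)=\sup_{r\ge0}\Big\{i(r)-\frac{r(1-q)}2\Big\}.$$

Here $i(r)$ is the mutual information between a uniform sign $X$ and $\sqrt rX+Z$.

We use a special case of the free entropy formula for generalized linear models.

**Theorem 2** (Barbier, Krzakala, Macris, Miolane, Zdeborová [16, Theorem 1]). *Let $H\in\mathbb R^{M\times n}$ be standard Gaussian with $M/n\to a\in(0,\infty)$, and let $x$ be independent and uniform on $\mathbb B^n$. Let $\pi:\mathbb R\to[0,1]$ be continuous. Given $(H,x)$, let $Y_1,\dots,Y_M$ be independent Bernoulli variables with means $\pi((Hx)_\mu)$. Then*

$$\frac1n\mathbb E\log\mathbb P(Y\mid H)\to\sup_{q\in[0,1]}\big\{-C(q)-a\,\mathbb E\,h(\pi_q(Z))\big\},$$

*where $\pi_q(z)=\mathbb E\,\pi(\sqrt q\,z+\sqrt{1-q}\,Z)$.*

To match the notation of [16], note that $\psi_{P_0}(r)=r/2-i(r)$. Thus $\inf_r\{\psi_{P_0}(r)-rq/2\}=-C(q)$.

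**Lemma 1.** *If $\alpha J(1-bq)\le C(q)$ for all $q\in[0,1]$, then $D_m=o(n)$.*

*Proof.* Fix $\alpha'>\alpha$ and $p\in(0,\sqrt v)$. Let $\ell(z)=v^{-1/2}e^{-bz^2/(2v)}$, the density of $N(0,v)$ relative to $N(0,1)$. Consider the model of Theorem 2 with $\pi=p\ell$ and $M=\lceil\alpha'n/p\rceil$.

The labels are i.i.d. Bernoulli$(p)$ and independent of $x$. Given $(x,Y)$, the rows with label one are i.i.d. $N(0,I-bxx^T)$.

The divergence of the law of $(Y,H)$ from the product of its marginals is $\mathbb E\log\mathbb P(Y\mid H)+Mh(p)$. Condition on $Y$ and keep only the first $m$ rows with label one. The data processing inequality gives

$$\mathbb E\log\mathbb P(Y\mid H)+Mh(p)\ \ge\ \mathbb P\Big(\sum_\mu Y_\mu\ge m\Big)D_m=(1-o(1))D_m .$$

Write $\pi_q(Z)=pL$. Then $L$ is the density of $N(0,1-bq)$ relative to $N(0,1)$, evaluated at $Z$. Hence $\mathbb EL=1$, $\mathbb EL\log L=J(1-bq)$, and $L\le v^{-1/2}$. Using $\log t\le t-1$,

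$$\begin{aligned}h(p)-\mathbb Eh(pL)&=p\,\mathbb EL\log L+\mathbb E(1-pL)\log\frac{1-pL}{1-p}\\&\le pJ(1-bq)+\frac{p^2\,\mathbb EL(L-1)}{1-p}.\end{aligned}$$

Theorem 2 therefore yields

$$\limsup\frac{D_m}n\le\sup_{q\in[0,1]}\{\alpha'J(1-bq)-C(q)\}+\frac{\alpha'p}{(1-p)\sqrt v}.$$

Let $p\to0$ and $\alpha'\to\alpha$. ∎

### 3.1 Numerical evaluations

**Lemma 2.** *The hypothesis of Lemma 1 holds for every $\alpha\in(0,1]$ with $v=v_0(\alpha)$.*

*Proof.* **Reduction to $\alpha=1$.** We have $J(1-bq)=\sum_{k\ge2}b^kq^k/(2k)$. So $J(1-bq)/J(1-b)$ is an average of $q^k$ with weights proportional to $b^k/k$. Increasing $b$ shifts these weights toward larger $k$ and decreases the average.

Let $b_0=1-v_0=0.8958$. Since $b\ge b_0$ and $\alpha J(1-b)=J(1-b_0)$, we get $\alpha J(1-bq)\le J(1-b_0q)$. It remains to prove

$$\Theta(q):=J(1-b_0q)\le C(q),\qquad 0\le q\le1.\tag{2}$$

**The range $q\le1/2$.** Take $r=q/(1-q)$, and let $\nu_q$ be the law of $\sqrt qX+\sqrt{1-q}Z$. This law has variance one, so

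$$i(r)=-\tfrac12\log(1-q)-\mathrm{KL}(\nu_q\|N(0,1)).$$

Relative entropy is at most the chi-square divergence $\chi^2(q)$ of $\nu_q$ from $N(0,1)$. Hence $C(q)\ge J(1-q)-\chi^2(q)$. The Hermite expansion and Mehler's formula give

$$\chi^2(q)=\sum_{k\ge4}\frac{(\mathbb E\,\mathrm{He}_k(X))^2}{k!}q^k=\frac{e^{-q^2/(1-q^2)}}{\sqrt{1-q^2}}\cosh\frac q{1-q^2}-1 .$$

The coefficients are nonnegative, and $\chi^2(1/2)=(e^{1/3}+e^{-1})/\sqrt3-1<0.0182$. Thus $\chi^2(q)\le0.3q^4$ for $q\le1/2$. On the same range,

$$J(1-q)-\Theta(q)=\sum_{k\ge2}\frac{1-b_0^k}{2k}q^k\ge0.049q^2+0.046q^3+0.044q^4\ge0.33q^4 .$$

This proves (2) for $q\le1/2$.

**The range $q\ge1/2$.** For $c>0$, the variable $c^2+cZ$ has density $c^{-1}\phi(c)e^{y-y^2/(2c^2)}$. Split $\log(1+e^{-2y})=2\max(-y,0)+\log(1+e^{-2|y|})$. This gives

$$\log2-i(c^2)=2c\big(\phi(c)-c\Phi(-c)\big)+\frac{\phi(c)}c\int_0^\infty2\cosh y\,\log(1+e^{-2y})\,e^{-y^2/(2c^2)}dy .$$

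Write $2\cosh y\,\log(1+e^{-2y})=e^{-y}+R(y)$. The term $e^{-y}$ contributes exactly $\Phi(-c)$. The inequality $(1+w)\log(1+w)\ge w$ gives $R\ge0$. Integration by parts gives

$$\int_0^\infty R(y)\,dy=2\int_0^\infty e^{-y}\tanh y\,dy-1=\pi-3 .$$

Dropping the Gaussian factor that multiplies $R$, we obtain

$$\log2-i(c^2)\le U(c):=\Big(2c+\frac{\pi-3}c\Big)\phi(c)-(2c^2-1)\Phi(-c).$$

Therefore $C(q)\ge\Lambda_c(q):=\log2-U(c)-c^2(1-q)/2$.

The function $\Lambda_c$ is affine and $\Theta$ is convex. So it suffices to compare them at the endpoints of intervals covering $[1/2,1]$. In the table, $U$ and $\Theta$ are rounded up and $\Lambda_c$ is rounded down.

| $[q_1,q_2]$ | $c$ | $U(c)$ | $\Lambda_c(q_1)$ | $\Theta(q_1)$ | $\Lambda_c(q_2)$ | $\Theta(q_2)$ |
|---|---|---|---|---|---|---|
| [0.50, 0.70] | 1.0 | 0.35955 | 0.08359 | 0.07307 | 0.18359 | 0.17964 |
| [0.70, 0.85] | 1.5 | 0.16696 | 0.18868 | 0.17964 | 0.35743 | 0.33584 |
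| [0.85, 0.95] | 1.9 | 0.07562 | 0.34677 | 0.33584 | 0.52727 | 0.52644 |
| [0.95, 0.98] | 2.4 | 0.02258 | 0.52656 | 0.52644 | 0.61296 | 0.61246 |
| [0.98, 0.99] | 2.6 | 0.01302 | 0.61252 | 0.61246 | 0.64632 | 0.64607 |
| [0.99, 1.00] | 2.7 | 0.00974 | 0.64695 | 0.64607 | 0.68340 | 0.68283 |

Every row has $\Lambda_c>\Theta$ at both endpoints. This proves (2). ∎

### 3.2 Concrete results

*Proof of Theorem 1, part 1.* Take $v=v_0(\alpha)$, so that $D_m=o(n)$ by Lemmas 1 and 2. For any event $E$, data processing gives

$$D_m\ge P_m(E)\log\frac1{Q_m(E)}-\log2 .$$

If $P_m(\xi\le t)\to1$, it follows that $Q_m(\xi\le t)\ge e^{-o(n)}$. By (1), this forces $\limsup\mathbb E\xi\le t$ under $Q_m$. It therefore suffices to find a low energy configuration in the planted model.

The planted vector satisfies $Gx\sim N(0,vI_m)$. Hence $\|Gx\|_2/\sqrt n\to\xi_0(\alpha)$ in probability, which proves the first claim.

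For $\alpha=1$ we improve $x$ by one round of spin flips. By symmetry we may take all $x_i$ positive. Write

$$G=\sqrt v\,ux^T+G_0(I-xx^T),$$

where $u\in\mathbb R^m$ and $G_0\in\mathbb R^{m\times n}$ are independent and standard Gaussian. Set $\hat u=u/\|u\|_2$, $g=G_0^T\hat u$ and $G_1=(I-\hat u\hat u^T)G_0$. Given $u$, the vector $g$ is standard normal and independent of $G_1$.

Obtain $x'$ from $x$ by flipping the coordinates with $g_i>\tau$. Put $q_n=x^Tx'$ and $z=x'-q_nx$. Then

$$Gx'=\big(q_n\sqrt v\,\|u\|_2+g^Tz\big)\hat u+G_1z,$$

and the two terms are orthogonal. By the law of large numbers, $q_n\to q:=1-2\Phi(-\tau)$ and $g^Tz/\sqrt n\to-2\phi(\tau)$. Given $(u,g)$, the variable $\|G_1z\|_2^2$ has law $(1-q_n^2)\chi^2_{m-1}$. Thus, in probability,

$$\frac{\|Gx'\|_2^2}n\to\big(q\sqrt{v_0}-2\phi(\tau)\big)^2+1-q^2 .$$

Take $\tau=2.9$, for which $\Phi(-\tau)=0.00186581\ldots$ and $\phi(\tau)=0.00595253\ldots$. The limit is less than

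$$0.309691^2+0.007450<0.103359<0.3215^2 .\qquad∎$$

## 4 Connecting −Hop overlaps and stable algorithms

We use the overlap gap method of Gamarnik and Sudan [17], in the ensemble form of [18]. The step that lowers the success probability to $o(1)$ follows Huang and Sellke [19].

### 4.1 Overlaps

Fix $\alpha\in(0,1]$ and $v=v_1(\alpha)$. Call $x\in\mathbb B^n$ *good for $G$* if $\|Gx\|_2^2\le\alpha vn$.

**Lemma 3.** *There are $\eta,c>0$ such that the following holds for all large $n$. Let $G,\tilde G$ be jointly Gaussian standard matrices with entrywise correlation $\rho\in[0,1]$. Outside an event of probability $e^{-cn}$, every $x$ good for $G$ and every $\tilde x$ good for $\tilde G$ satisfy*

- *$|x^T\tilde x-2/3|>\eta$;*
- *$x^T\tilde x<2/3$, provided that $\rho\le2/3$.*

*Proof.* At most $\exp\{n\log2+nh(\frac{1-q}2)\}$ pairs have overlap $x^T\tilde x=q$. For each such pair, the coordinates of $(Gx,\tilde G\tilde x)$ are independent pairs of standard normals with correlation $\rho q$. So for $\beta>0$,

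$$\mathbb E\,e^{-\beta(\|Gx\|_2^2+\|\tilde G\tilde x\|_2^2)/2}=\big((1+\beta)^2-\beta^2\rho^2q^2\big)^{-m/2}.$$

By Markov's inequality, the expected number of good pairs with overlap $q$ is at most $e^{n\Gamma(q,\rho)+o(n)}$, uniformly in $q$ and $\rho$, where

$$\Gamma(q,\rho)=\log2+h\Big(\frac{1-q}2\Big)+\alpha\beta v-\frac\alpha2\log\big((1+\beta)^2-\beta^2\rho^2q^2\big).$$

The function $\Gamma$ is continuous, and it is nondecreasing in $\rho$. Also $\Gamma(q,\rho)\le\Gamma(2/3,1)$ whenever $q\ge2/3\ge\rho$. There are only $n+1$ possible overlaps. Both claims therefore follow once we show $\Gamma(2/3,1)<0$.

Choose $\beta=7.9v_1/v$. Then $\Gamma(2/3,1)=\log2+h(1/6)-\alpha f(v)$, where

$$f(v)=\tfrac12\log(1+5\beta/3)+\tfrac12\log(1+\beta/3)-7.9v_1 .$$

For $\alpha=1$,

$$f(v_1)=\tfrac12\log\tfrac{1853}{36}-7.9v_1>1.14376>1.14371>\log2+h(1/6).$$

For $\alpha<1$, differentiate in $s=\log(1/v)$. When $v\le v_1$,

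$$\frac{df}{ds}\ge1-\frac{1.8}\beta\ge1-2.2v\ge0.85(1-v)=1.7\,\frac{dJ}{ds}.$$

Since $f(v_1)<1.7J(v_1)$, it follows that

$$f(v)\ge f(v_1)+1.7\big(J(v)-J(v_1)\big)\ge f(v_1)\frac{J(v)}{J(v_1)}=\frac{f(v_1)}\alpha .$$

Hence $\Gamma(2/3,1)<0$ for all $\alpha\le1$. ∎

*Proof of Theorem 1, part 2.* Suppose a stable $\mathcal A$ returns a good vector with probability at least $p>0$ along a subsequence. Let $\varepsilon=\varepsilon_n$ and $T=2\lceil1/\varepsilon\rceil=o(n)$.

Let $G_0,\dots,G_T$ be the stationary reversible Markov chain with transitions $G\mapsto G^\varepsilon$. Put $x_t=\mathcal A(G_t,\omega)$, using one seed throughout. Let $a_\omega(G,\tilde G)$ be the indicator that both outputs are good and lie within distance $\eta$ of each other.

The noise operator is positive semidefinite and fixes constants. By this and Jensen's inequality in $\omega$, two consecutive outputs are both good with probability at least $p^2$. Stability then gives $\mathbb E\,a_\omega(G_0,G_1)\ge p^2/2$ for large $n$.

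For fixed $\omega$, the operator

$$(K_\omega\psi)(G)=\mathbb E\big[a_\omega(G,G^\varepsilon)\psi(G^\varepsilon)\mid G\big]$$

is a self-adjoint contraction on $L^2(Q_m)$. Since $T$ is even, Jensen's inequality for its spectral measure gives $\langle1,K_\omega^T1\rangle\ge\langle1,K_\omega1\rangle^T$, where $K_\omega^T$ is the $T$-th power. Averaging over $\omega$,

$$\mathbb P\big(\text{all }x_t\text{ are good and all }\|x_{t+1}-x_t\|_2\le\eta\big)\ge(p^2/2)^T=e^{-o(n)}.\tag{3}$$

On this event, $x_0^Tx_t$ starts at $1$ and moves by at most $\eta$ in each step. So either it comes within $\eta$ of $2/3$, or $x_0^Tx_T\ge2/3$. The correlation of $G_0$ and $G_T$ is $(1-\varepsilon)^T\le e^{-2}<2/3$. By Lemma 3, the event in (3) has probability at most $(T+1)e^{-cn}$. This is a contradiction. ∎

### 4.2 Properties of the stable class

Let $P(G)\in\mathbb R^n$ be square integrable with $I_n:=\mathbb E\|\nabla P\|_F^2=o(n)$. Round it by

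$$x_i=\mathrm{sign}(\sqrt nP_i-\delta U_i)/\sqrt n,$$

where $\delta>0$ is fixed and the $U_i$ are independent and uniform on $[-1,1]$. This agrees with sign rounding whenever $|\sqrt nP_i|>\delta$.

The Hermite expansion gives $\mathbb E\|P(G)-P(G^\varepsilon)\|_2^2\le2\varepsilon I_n$. Two vectors $P,\tilde P$ rounded with the same $U$ satisfy $\mathbb E_U\|x-\tilde x\|_2^2\le(2/\delta)\|P-\tilde P\|_2$. The rounded algorithm is therefore stable, with $\varepsilon_n=(n(1+I_n))^{-1/2}$.

***Polynomials.*** If $P$ has degree $D=o(n)$ and $\mathbb E\|P\|_2^2=O(1)$, then $I_n\le D\,\mathbb E\|P\|_2^2=o(n)$.

***First order methods.*** Consider $x^{t+1}=F_t(x^t,G^TGx^t/n)$, with $x^0$ bounded and independent of $G$. Assume the maps $F_t$ are bounded and Lipschitz, uniformly in $t$ and $n$.

On the set $\{\|G\|_{op}\le3\sqrt n\}$, which has probability $1-o(1)$, induction shows that $x^t$ is $K^t/\sqrt n$-Lipschitz in $G$ for a constant $K$. Extend this map to all $G$ by Kirszbraun's theorem. Its Jacobian has rank at most $n$, so $I_n\le K^{2t}$. Thus $c\log n$ steps give a stable algorithm when $c$ is small.

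This covers CLuP−Hop with bounded step sizes and barrier parameter, with iterates projected onto the solid cube, and with the denominators of its gradient clipped below at a fixed positive level. We make no claim about longer or unregularized runs.

## 5 Lipschitz thresholds of the ±Hop models

Let $\alpha=1$. We recall the control problem of [11, Definition 1.1]. Let $B$ and $W$ be independent Brownian motions, each with its filtration enlarged by an independent uniform variable. A pair $(\sigma,w)$ is *admissible* if $\sigma\ge0$ and $w$ are progressively measurable for the respective filtrations and

$$\mathbb Ew_t^2=1,\qquad\Big|\int_0^1w_t\,dW_t\Big|=1,\qquad\mathbb E(\sigma_t-1)^2\le(\mathbb Ew_t)^2\qquad(0\le t\le1).$$

Consider algorithms with dimension-free Lipschitz dependence on the input and with output near the vertices of the cube. By [11, Theorem 1.2, formalized in Section 1.4], the empirical laws of $(|(Gx)_\mu|)_{\mu\le m}$ that they can approximate form the 2-Wasserstein closure of the laws of $|\int_0^1\sigma\,dB|$. These laws are attained by message passing.

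Put $a_t=|\mathbb Ew_t|\in[0,1]$. By Minkowski's inequality, $(\mathbb E\sigma_t^2)^{1/2}$ lies between $1-a_t$ and $1+a_t$, and deterministic choices of $\sigma_t$ attain both ends. The extreme energies over these laws are therefore

$$L^-=\inf_w\|1-a\|_{L^2[0,1]},\qquad L^+=\sup_w\|1+a\|_{L^2[0,1]}.$$

**Theorem 3.** *$0.327<L^-<0.3334$ and $L^+>1.7782$.*

*Proof.* **An explicit control.** For a Brownian motion $V$, write $\mathrm{sign}(V_1)=\int_0^1\psi_s\,dV_s$, where $\psi_s=2\phi(V_s/\sqrt{1-s})/\sqrt{1-s}$. Gaussian integration gives

$$\mathbb E\psi_s=\sqrt{2/\pi},\qquad \mathbb E\psi_s^2=\frac{2}{\pi\sqrt{1-s^2}} .$$

The time change $t=\frac2\pi\arcsin s$ yields an admissible $w$ with $a_t=\sqrt{\cos(\pi t/2)}$. For this control,

$$\int_0^1 a_t^2\,dt=\frac2\pi,\qquad\int_0^1 a_t\,dt=\Big(\frac2\pi\Big)^{3/2}\Gamma(3/4)^2=0.762759\ldots,$$

with $\Gamma$ now Euler's function. Thus $\|1+a\|^2>3.1621$ and $\|1-a\|^2<0.11111$. This gives $L^+>1.7782$ and $L^-<0.3334$.

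**A dual bound.** We adapt the duality argument of El Alaoui, Montanari and Sellke [20]. Let $\gamma_t=11$ on $[0,0.56)$ and $\gamma_t=2.2$ on $[0.56,1]$. Put

$$k_t=\Big(0.35+\int_t^1\gamma_s\,ds\Big)^{-1},\qquad\text{so that}\quad k'=\gamma k^2 .$$

Let $F$ be the Cole–Hopf solution of

$$F_t+\tfrac12k^2(F_{xx}+\gamma F_x^2)=0,\qquad F(1,x)=|x| .$$

It is continuous, 1-Lipschitz in $x$, and smooth for $t<1$ on each of the two time intervals.

For any admissible $w$, put $M_t=\int_0^tw\,dW$, so that $\mathbb EM_t^2=t$. Define

$$dX_t=\gamma_tk_t^2M_t\,dt+k_t\,\mathrm{sign}(\mathbb Ew_t)\,dW_t,\qquad X_0=0,$$

with $\mathrm{sign}(0)=1$. Using $|M_1|=1$, Itô's formula, and $MF_x-F_x^2/2\le M^2/2$, we get

$$\int_0^1\big(ka+\gamma k^2t\big)dt=\mathbb EM_1X_1\le\mathbb E|X_1|\le F(0,0)+\frac12\int_0^1\gamma k^2t\,dt .$$

Integration by parts gives $\int\gamma k^2t\,dt=k_1-\int k$. The Cauchy–Schwarz inequality then yields

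$$\|k\|\,\|1-a\|\ge\int_0^1k(1-a)\,dt\ge\frac12\Big(k_1+\int_0^1k\,dt\Big)-F(0,0).\tag{4}$$

**Evaluation.** The values of $1/k$ at $t=0,\ 0.56,\ 1$ are $7.478,\ 1.318,\ 0.35$. The integrals of $k^2$ over the two intervals are

$$u_1=\frac{0.56}{7.478\cdot1.318},\qquad u_2=\frac{0.44}{1.318\cdot0.35}.$$

Hence $\|k\|<1.00531$, and

$$\frac12\Big(k_1+\int_0^1 k\,dt\Big)=\frac{10}7+\frac1{22}\log\frac{7.478}{1.318}+\frac1{4.4}\log\frac{1.318}{0.35}>1.80882 .$$

Put $\lambda=2.2\sqrt{u_2}<2.1487$, so that $\Phi(-\lambda)>\theta:=0.0158$. Let $y\sim N(0,4.84u_1)$ be independent of $Z$. The Cole–Hopf formula reads

$$F(0,0)=\tfrac1{11}\log\mathbb E_y\big(\mathbb E_Ze^{|y+\lambda Z|}\big)^5 .$$

The inner expectation satisfies

$$\begin{aligned}\mathbb E_Ze^{|y+\lambda Z|}&=2e^{\lambda^2/2}\Big(\cosh y-e^{-y^2/(2\lambda^2)}\int_0^\infty\phi(\lambda+s)\cosh\frac{ys}\lambda\,ds\Big)\\&\le2e^{\lambda^2/2}\big(\cosh y-\theta e^{-y^2/(2\lambda^2)}\big).\end{aligned}$$

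Expanding powers of $\cosh$ into exponentials gives

$$\mathbb E\cosh^5y<3.7387,\qquad\mathbb E\big[\cosh^4y\;e^{-y^2/(2\lambda^2)}\big]>2.149,\qquad\mathbb E\cosh^3y<1.723 .$$

For $0\le d\le c$ we have $(c-d)^5\le c^5-5c^4d+10c^3d^2$. So the expected fifth power of $\cosh y-\theta e^{-y^2/(2\lambda^2)}$ is below $3.574$, and

$$F(0,0)<1.1u_2+\frac{\log2}{2.2}+\frac{\log3.574}{11}<1.48007 .$$

By (4), $L^-\ge0.32875/1.00531>0.327$. ∎

The parameters of $\gamma$ and $k$ were chosen close to the $r=3$ row of the −Hop table in [1]. This supports the reading proposed in [8, 9], under which $0.3281$ approximates an algorithmic threshold. We do not prove that $L^-$ has this value.

## 6 Conclusion

At $\alpha=1$, the −Hop ground state energy lies asymptotically between the lower bound $\approx0.3202$ of [2] and $0.3215$. It is therefore not given by the fl RDT values $0.3272$–$0.3281$ of [1, 3]. Stable algorithms fail at $0.3235$, and the Lipschitz threshold exceeds $0.327$. The gap for stable algorithms persists for all $\alpha\le1$.

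These results concern classes of algorithms and do not exclude every polynomial time method. The exact ground state value at $\alpha=1$, and the largest $\alpha$ with a gap, are not determined here.

## References

1. M. Stojnic. CLuP practically achieves ∼1.77 positive and ∼0.33 negative Hopfield model ground state free energy. arXiv:2507.22396.
2. M. Stojnic. Lifting/lowering Hopfield models ground state energies. arXiv:1306.3975.
3. M. Stojnic. Studying Hopfield models via fully lifted random duality theory. arXiv:2312.00071.
4. K. Nokura. Spin glass states of the anti-Hopfield model. *J. Phys. A* 31, 1998.
5. F. Camilli, P. Contucci, E. Mingione. The solution of the Hopfield model with Gaussian patterns. arXiv:2610.32618.
6. A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa, J.-C. Mourrat. Free energy of the Hopfield model. arXiv:2611.03306.
7. OpenAI. All-temperature pressure for orthogonally invariant Ising spin glasses. Preprint, github.com/openai/math, 2026.
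8. M. Stojnic. Binary perceptron computational gap – a parametric fl RDT view. arXiv:2511.01037.
9. M. Stojnic. Parametric RDT approach to computational gap of symmetric binary perceptron. arXiv:2601.10628.
10. M. Stojnic. Random matrix discrepancy – CLuP algorithm and parametric RDT approach. arXiv:2611.18650.
11. B. Huang, M. Sellke, N. Sun. Algorithmic threshold for high-dimensional projection pursuit I: general theory. arXiv:2608.29416.
12. D. Gamarnik, E. C. Kızıldağ, W. Perkins, C. Xu. Algorithms and barriers in the symmetric binary perceptron model. *FOCS*, 2022.
13. D. Achlioptas, A. Coja-Oghlan. Algorithmic barriers from phase transitions. *FOCS*, 2008.
14. A. Perry, A. S. Wein, A. S. Bandeira, A. Moitra. Optimality and sub-optimality of PCA I: spiked random matrix models. *Ann. Statist.* 46, 2018.
15. F. Hamze, J. Raymond, C. A. Pattison, K. Biswas, H. G. Katzgraber. The Wishart planted ensemble: a tunably-rugged pairwise Ising model with a first-order phase transition. arXiv:1906.00275.
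16. J. Barbier, F. Krzakala, N. Macris, L. Miolane, L. Zdeborová. Optimal errors and phase transitions in high-dimensional generalized linear models. *PNAS* 116, 2019.
17. D. Gamarnik, M. Sudan. Limits of local algorithms over sparse random graphs. *Ann. Probab.* 45, 2017.
18. D. Gamarnik, A. Jagannath, A. S. Wein. Hardness of random optimization problems for Boolean circuits, low-degree polynomials, and Langevin dynamics. arXiv:2004.12063.
19. B. Huang, M. Sellke. Strong low degree hardness for stable local optima in spin glasses. arXiv:2501.06427.
20. A. El Alaoui, A. Montanari, M. Sellke. Optimization of mean-field spin glasses. *Ann. Probab.* 49, 2021.
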